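# Weighted Bergman kernels by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Engliš's theorem on the boundary singularity of weighted Bergman kernels of strictly pseudoconvex domains. The proof uses no pseudodifferential, Fourier integral or Toeplitz operators, and no stationary phase. It does not assume Fefferman's unweighted expansion, which it proves as a special case.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbf C^n$ be a bounded strictly pseudoconvex domain with smooth boundary. Let $\rho\in C^\infty(\overline\Omega)$ be positive in $\Omega$, with $\rho=0$ and $d\rho\ne0$ on $\partial\Omega$. By strict pseudoconvexity,
$$J[\rho]=(-1)^n\det\begin{pmatrix}\rho&\partial_j\rho\\ \bar\partial_k\rho&\bar\partial_k\partial_j\rho\end{pmatrix}>0\quad\text{on }\partial\Omega .$$

Unless stated otherwise, "smooth" and "$C^k$" mean up to the boundary. A smooth function $u(x,y)$ on $\overline\Omega\times\overline\Omega$ is *flat* if it vanishes to infinite order on the diagonal. Let $\mathcal A$ be the ring of *almost-sesquianalytic* functions, that is, of smooth $u$ with $\bar\partial_xu$ and $\partial_yu$ flat. Let $\Delta=\{(y,y):y\in\partial\Omega\}$.

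Fix $\psi\in\mathcal A$ with $\psi(y,y)=\rho(y)$ such that, for some $c>0$,
$$|\psi(x,y)|\ge c|x-y|^2,\qquad \psi\notin(-\infty,0]\ \text{ off }\Delta. \tag{1}$$
Powers and logarithms of $\psi$ are the principal ones.

The extension $\rho(x,y)$ fixed in [E] satisfies $2\operatorname{Re}\rho(x,y)\ge\rho(x)+\rho(y)+c|x-y|^2$, and hence (1). That inequality can be arranged when $-\rho$ is strictly plurisubharmonic. Condition (1) can then be arranged for any other defining function $e^h\rho$: multiply $\psi$ by $e^{\tilde h}$, where $\tilde h\in\mathcal A$ extends $h$ and is cut off so that $|\operatorname{Im}\tilde h|<\pi/2$.

Let $\alpha>-1$, let $g\in C^\infty(\overline\Omega)$ be real, and put
$$d\mu=\rho^\alpha e^g\,d\mathrm{vol},\qquad p=n+1+\alpha .$$
Let $A^2$ be the space of holomorphic functions in $L^2(\mu)$, with inner product $\langle\cdot,\cdot\rangle$ and reproducing kernel $K$.

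**Theorem 1** (Engliš [E, Theorem A]). *There are $a,b\in\mathcal A$ such that on $\Omega\times\Omega$*
$$K=\begin{cases}a\,\psi^{-p}+b\log\psi,&\alpha\in\mathbf Z,\\ a\,\psi^{-p}+b,&\alpha\notin\mathbf Z,\end{cases}
\qquad\text{and}\qquad
a|_\Delta=\frac{\Gamma(n+\alpha+1)}{\pi^n\,\Gamma(\alpha+1)}\,\frac{J[\rho]}{e^{g}} .$$

### Earlier proofs

The unweighted case is due to Fefferman [F], with a second proof by Boutet de Monvel and Sjöstrand [BS]. The Forelli–Rudin–Ligocka construction [L2] reduces suitable weights with positive integer $\alpha$ to that case.

The simplest proof of the full theorem known to me is Engliš's. It combines three theories:

- the microlocal description of the Bergman kernel in [BS];
- the Toeplitz calculus of Boutet de Monvel and Guillemin [BG], which rests on Fourier integral operators with complex phase;
- Boutet de Monvel's boundary calculus, extended to fractional powers of $\rho$.

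Engliš also reports an unpublished proof by Komatsu, using Fefferman's method.

### What is new

The contribution is the proof. We start from an explicit reproducing kernel whose numerator is the determinant of a matrix $M$. The key observation (Lemma 2) is that the rows of $M^{-1}$ give $(0,1)$ vector fields tangent to the boundary. Integrating by parts along them makes the kernel almost-sesquianalytic, one order at a time. This treats all $\alpha$, and the logarithmic terms, in the same way.

Several ideas are borrowed. The starting formula is of Berndtsson–Andersson type [BA], and we prove it below. Correcting a reproducing amplitude by terms that integrate to zero is the strategy of Berman, Berndtsson and Sjöstrand [BBS] for powers of a line bundle. Comparing an explicit reproducing operator with the orthogonal projection goes back to Kerzman–Stein [KS] and Ligocka [L1].

Sections 2–5 prove Theorem 1 in full. As a supplement, Section 6 applies the same argument to the two explicit Sobolev norms in [E, Theorem B]. The separate results of [E] on a spectrally defined norm (the remaining case of Theorem B, and Theorem C) are not treated here.

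### Results used

We quote three classical facts. None involves a weight or the singularity of a Bergman kernel.

**Borel's lemma.** If $Y$ is a compact manifold, possibly with boundary, every formal series $\sum c_\beta(y)\xi^\beta$ with $c_\beta\in C^\infty(Y)$ is the Taylor series at $\xi=0$ of a smooth function on $\mathbf R^d\times Y$.

**The Cauchy–Fantappiè formula** [R, Ch. IV]. Let $D$ be a smoothly bounded domain, $x\in D$, and $f$ holomorphic near $\overline D$. If $Q:\partial D\to\mathbf C^n$ is smooth and $Q\cdot(x-y)=\sum Q_j(y)(x_j-y_j)$ has no zeros on $\partial D$, then
$$\int_{\partial D}f\,\frac{\theta\wedge(d\theta)^{n-1}}{(Q\cdot(x-y))^n}=(-2\pi i)^nf(x),\qquad \theta=\sum Q_j\,dy_j .$$

**Smooth solvability of $\bar\partial$** (Kohn [K]). There is a continuous linear map $S:C^\infty_{(0,1)}(\overline\Omega)\to C^\infty(\overline\Omega)$ with $\bar\partial S\beta=\beta$ whenever $\bar\partial\beta=0$.

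Kohn's theory also underlies the earlier proofs.

## 2. Preliminaries

Put $z=x-y$. Unless indicated otherwise, derivatives and integrals act in $y$, and functions of one variable are evaluated at $y$.

### Taylor series

Let $\mathcal H$ be the ring of smooth $u(x,y)$ with $\bar\partial_xu$ flat. It contains $\mathcal A$ and all smooth functions of $y$, and it is closed under differentiation.

Expand a smooth $u$ in $x$ about $x=y$, in powers of $z$ and $\bar z$. The series vanishes exactly when $u$ is flat. It has the form $\sum c_\beta(y)z^\beta$ exactly when $u\in\mathcal H$. In that case, termwise differentiation shows that $u\in\mathcal A$ exactly when $c_\beta=\partial^\beta c_0/\beta!$ for all $\beta$. Borel's lemma therefore gives the following facts.

**(E) Extension.** *Every smooth function on the diagonal extends to an element of $\mathcal A$, uniquely up to a flat function.*

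**(D) Division.** *If $u\in\mathcal H$ vanishes on the diagonal, then $u=\sum\xi_jz_j$ with $\xi_j\in\mathcal H$.*

Indeed, dividing the Taylor series gives this up to a flat error $e$. Then add the flat function $e\bar z_j/|z|^2$ to $\xi_j$.

**(S) Summation.** *Given $b_k\in\mathcal A$, there is $b\in\mathcal A$ such that, for every $N$, $b-\sum_{k<N}b_k\psi^k$ lies in $\psi^N\mathcal A$ up to a flat function.* We write $b\sim\sum b_k\psi^k$.

Indeed, Borel's lemma in the variable $\rho$ gives a smooth function on $\overline\Omega$ that equals $\sum_{k<N}b_k(y,y)\rho^k$ modulo $\rho^NC^\infty(\overline\Omega)$ for every $N$. Extend it, and use the uniqueness in (E).

### Model singularities

For real $t\ne0,-1,-2,\dots$ and integers $k\ge0$, put
$$\Psi_t=\Gamma(t)\,\psi^{-t},\qquad \Psi_{-k}=\frac{(-1)^{k+1}}{k!}\,\psi^k\Big(\log\psi-\sum_{j=1}^k\frac1j\Big).$$
Then, for every real $t$,
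$$d\Psi_{t-1}=-\Psi_t\,d\psi,\qquad \psi\,\Psi_t=(t-1)\Psi_{t-1}+\text{a smooth function}. \tag{2}$$

Each $\Psi_t$ is smooth off $\Delta$. In particular, $\Psi_t(x,\cdot)\in C^\infty(\overline\Omega)$ for $x\in\Omega$. Moreover:

- $\Psi_t\in C^l(\overline\Omega\times\overline\Omega)$ if $t<-l$.
- A flat function times $\Psi_t$ is smooth and flat, since by (1) each derivative of $\Psi_t$ is bounded by a constant times a power of $1/|z|$.

### Integration by parts

If $f\in C(\Omega)\cap L^1(\mu)$, then
$$\liminf_{\varepsilon\to0}\ \varepsilon^{\alpha+1}\int_{\rho=\varepsilon}|f|=0. \tag{3}$$
Otherwise $\int|f|\,d\mu$ would diverge like $\int_0d\varepsilon/\varepsilon$. Since $\mu$ is finite, (3) applies to every $f\in A^2$.

Let $V$ be a smooth complex vector field in $y$, possibly depending smoothly on $x$. Call $V$ *tangent* if $V\rho/\rho$ is smooth. Its divergence with respect to $\mu$,
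$$\delta V=\operatorname{div}V+Vg+\alpha\,V\rho/\rho,$$
is then smooth. If $f\in C^1(\Omega)$ and $f,Vf\in L^1(\mu)$, then
$$\int(Vf+f\,\delta V)\,d\mu=0. \tag{4}$$
This is the divergence theorem on $\{\rho>\varepsilon\}$: the boundary term is $O(\varepsilon^{\alpha+1}\int_{\rho=\varepsilon}|f|)$, and (3) applies.

Replacing $f$ by $f\Psi_{t-1}$ and using (2), we get, for $x\in\Omega$,
$$\int f\,(V\psi)\,\Psi_t\,d\mu=\int(Vf+f\,\delta V)\,\Psi_{t-1}\,d\mu. \tag{5}$$

## 3. A reproducing formula

By (D), we can write
$$\psi=\rho+q\cdot z,\qquad q_j\in\mathcal H,\qquad q_j(y,y)=\partial_j\rho(y).$$
Define an $(n+1)\times(n+1)$ matrix over $\mathcal H$, with $k$ indexing rows and $j$ columns:
$$M=\begin{pmatrix}\rho&q_j\\ \bar\partial_k\rho&\bar\partial_kq_j\end{pmatrix}.$$
Since $\bar\partial_xq_j$ is flat, $\bar\partial_kq_j=\bar\partial_k\partial_j\rho$ on the diagonal. Thus $(-1)^n\det M=J[\rho]$ there. Since $z$ is holomorphic in $y$,
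$$M\binom1z=\binom{\psi}{\bar\partial\psi},\qquad M\binom10=\binom{\rho}{\bar\partial\rho}. \tag{6}$$

**Lemma 1.** *For $f\in A^2$ and $x\in\Omega$,*
$$f(x)=\int f\,u_0\Psi_p\,d\mu,\qquad\text{where}\quad u_0=\frac{(-1)^n\det M}{\pi^n\,\Gamma(\alpha+1)\,e^{g}}\in\mathcal H .$$

*Proof.* Fix $x$. Put $Q=q/\rho$, $\theta=\sum Q_j\,dy_j$, and $\zeta=Q\cdot z=\psi/\rho-1$. By (1), $\zeta$ takes values in $\mathbf C\setminus(-\infty,-1]$. On this slit plane let
$$B(\zeta)=\int_0^\zeta \tau^{n-1}(1+\tau)^{-p}\,d\tau .$$
The function $h(\zeta)=\zeta^{-n}B(\zeta)$ is holomorphic there, and $nh+\zeta h'=(1+\zeta)^{-p}$. Integrating along $[0,|\zeta|]$ and then along a circular arc, Euler's beta integral gives
$$B(\zeta)=B_\infty+O(|\zeta|^{-\alpha-1})\quad(|\zeta|\to\infty),\qquad B_\infty=\frac{(n-1)!\,\Gamma(\alpha+1)}{\Gamma(p)} .$$

The form $\omega=\theta\wedge(d\theta)^{n-1}$ contains every $dy_j$. Hence $df\wedge\omega=0$ and $d\zeta\wedge\omega=\frac{\zeta}{n}(d\theta)^n$. Also,
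$$d\omega=(d\theta)^n=n!\,(2i)^n\det(\bar\partial_kQ_j)\,d\mathrm{vol}=n!\,(2i)^n\rho^{-n-1}\det M\,d\mathrm{vol}.$$
Stokes' theorem for $f\,h(\zeta)\,\omega$ therefore gives
$$(n-1)!\,(2i)^n\int_{\rho>\varepsilon}f\,\frac{\det M}{\psi^{p}}\,\rho^\alpha\,d\mathrm{vol}=\int_{\rho=\varepsilon}f\,B(\zeta)\,\frac{\omega}{\zeta^n}.$$

On $\{\rho=\varepsilon\}$ we have $Q=q/\varepsilon$ and $\zeta=(\psi-\varepsilon)/\varepsilon$, while $|\psi(x,\cdot)|$ has a positive lower bound. So, for small $\varepsilon$, the pullback of $\omega/\zeta^n$ to this hypersurface is uniformly bounded, and $B(\zeta)=B_\infty+O(\varepsilon^{\alpha+1})$ there. By the Cauchy–Fantappiè formula, the right side equals
$$(-2\pi i)^nB_\infty\,f(x)+O\Big(\varepsilon^{\alpha+1}\int_{\rho=\varepsilon}|f|\Big).$$
Let $\varepsilon\to0$ along a sequence given by (3). ∎

## 4. Two ways to lower a singularity

Let $T=\sum_j\big((\partial_j\rho)\,\bar\partial_j-(\bar\partial_j\rho)\,\partial_j\big)$, so that $T\rho=0$. On the diagonal, $\partial\psi=0$ and $\bar\partial\psi=\bar\partial\rho$, so $T\psi=|\partial\rho|^2:=\sum|\partial_j\rho|^2$ there. Thus neither $T\psi$ nor $\det M$ vanishes on $\Delta$.

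Fix a cutoff $\chi=\chi_0(\rho(y))\,\chi_0(|z|^2)$, where $\chi_0\in C_c^\infty(\mathbf R)$ equals $1$ near $0$. Take the support of $\chi_0$ so small that $T\psi$ and $\det M$ have no zeros on $\operatorname{supp}\chi$. Then $\chi$ and the entries of $\chi M^{-1}$ lie in $\mathcal H$, and $(1-\chi)\Psi_t$ is smooth for every $t$.

For two kernels, write $F\equiv F'$ if there is a smooth function $E$ on $\overline\Omega\times\overline\Omega$ with
$$\int(F-F'-E)(x,y)\,f(y)\,d\mu(y)=0\qquad\text{for all }x\in\Omega,\ f\in A^2 .$$

**Lemma 2.** *If $u\in\mathcal H$ vanishes on $\Delta$ and $t\in\mathbf R$, then $u\Psi_t\equiv u'\Psi_{t-1}$ for some $u'\in\mathcal H$.*

*Proof.* Write $u(y,y)=\eta(y)\rho(y)$ with $\eta$ smooth. By (D), $u=\eta\psi+\xi\cdot z$ with $\xi_j\in\mathcal H$. Define
$$(\lambda,v_1,\dots,v_n)=(0,\xi_1,\dots,\xi_n)\,\chi M^{-1},\qquad V=\sum v_k\bar\partial_k .$$
Multiplying the two identities (6) by this row vector gives
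$$\lambda\psi+V\psi=\chi\,\xi\cdot z,\qquad \lambda\rho+V\rho=0 .$$
So $V$ is tangent, and $\delta V=\sum\bar\partial_kv_k+Vg-\alpha\lambda$ lies in $\mathcal H$. Since $V$ annihilates holomorphic functions, (2) and (5) give
$$u\Psi_t\equiv\chi u\Psi_t=(\chi\eta+\lambda)\,\psi\Psi_t+(V\psi)\Psi_t\equiv\big[(t-1)(\chi\eta+\lambda)+\delta V\big]\Psi_{t-1}.\qquad∎$$

**Lemma 3.** *Let $u(x,y)$ be smooth, and let $k,l\ge0$ be integers with $k>t+l$. Then $\varphi\mapsto\int\varphi\,u\Psi_t\,d\mu$ is bounded from $C^k(\overline\Omega)$ to $C^l(\overline\Omega)$.*

*Proof.* The kernel $(1-\chi)u\Psi_t$ is smooth. The field $V=(\chi u/T\psi)\,T$ is tangent and satisfies $V\psi=\chi u$. By (5),
$$\int\varphi\,\chi u\,\Psi_t\,d\mu=\int\Big(\frac{\chi u}{T\psi}\,T\varphi+\varphi\,\delta V\Big)\Psi_{t-1}\,d\mu .$$
After $k$ such steps, the operator is a finite sum of terms $\int F(x,y)\,T^j\varphi(y)\,d\mu(y)$ with $j\le k$. Each $F$ is smooth or a smooth multiple of $\Psi_{t-k}$, so it is $C^l$. Differentiate under the integral sign. ∎

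## 5. Proof of Theorem 1

**Step 1: the expansion.** Start with $u_0$ from Lemma 1. Given $u_k\in\mathcal H$, use (E) to choose $a_k\in\mathcal A$ equal to $u_k$ on the diagonal. Lemma 2 gives $u_{k+1}\in\mathcal H$ with
$$(u_k-a_k)\Psi_{p-k}\equiv u_{k+1}\Psi_{p-k-1}.$$
Hence, for every $N$,
$$u_0\Psi_p\equiv\sum_{k<N}a_k\Psi_{p-k}+u_N\Psi_{p-N}. \tag{7}$$

Now sum the series using (S). If $p\notin\mathbf Z$, put
$$G=a\psi^{-p},\qquad a\sim\sum_{k\ge0}\Gamma(p-k)\,a_k\psi^k .$$
If $p\in\mathbf Z$, put
$$G=a\psi^{-p}+b\log\psi,\qquad a=\sum_{k<p}\Gamma(p-k)\,a_k\psi^k,\qquad b\sim\sum_{j\ge0}\frac{(-1)^{j+1}}{j!}\,a_{p+j}\psi^j .$$
In both cases $a=\Gamma(p)u_0$ on $\Delta$, which is the asserted boundary value.

Given an integer $r\ge0$, the right side of (7) differs from $G$ by a $C^r$ function once $N>p+r$. So Lemma 1 gives $E_r\in C^r(\overline\Omega\times\overline\Omega)$ with
$$f(x)=\int f\,(G+E_r)\,d\mu\qquad(f\in A^2,\ x\in\Omega). \tag{8}$$

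**Step 2: a holomorphic correction.** The coefficients of $\partial_yG$ and $\bar\partial_xG$ are finite sums of flat functions times functions $\Psi_t$. They are therefore smooth and flat. For $x\in\Omega$ put
$$G_x=\overline{G(x,\cdot)},\qquad h_x=G_x-S\bar\partial G_x .$$
Then $h_x$ is holomorphic and smooth on $\overline\Omega$, so $h_x\in A^2$. Since $S$ is linear and continuous, $(S\bar\partial G_x)(y)$ is jointly smooth on $\overline\Omega\times\overline\Omega$. Thus (8) becomes
$$f(x)=\langle f,h_x\rangle+\langle f,e_x\rangle\qquad(f\in A^2), \tag{9}$$
where $e_x(y)$ is $C^r$ on $\overline\Omega\times\overline\Omega$. The function $e_x$ depends on $r$, but $h_x$ does not.

**Step 3: $K-G$ is smooth.** Let $P:L^2(\mu)\to A^2$ be the orthogonal projection. From (9) we obtain
$$P\varphi(x)=\langle\varphi,h_x\rangle+\langle P\varphi,e_x\rangle,\qquad K(\cdot,x)=h_x+Pe_x . \tag{10}$$
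The first identity is (9) with $f=P\varphi$. The second is the uniqueness of the reproducing kernel.

Fix $l$, choose an integer $k>p+l$, and take $r=k+l$. Consider the first identity in (10), with both sides as functions of $x$.

- By Lemma 3, $\langle\varphi,h_x\rangle$ has $C^l$ norm at most $C\|\varphi\|_{C^k}$.
- By Cauchy–Schwarz, $\langle P\varphi,e_x\rangle$ has $C^l$ norm at most $C\|\varphi\|_{L^2(\mu)}$.

Hence $P:C^k(\overline\Omega)\to C^l(\overline\Omega)$ is bounded.

The map $x\mapsto e_x$ is $C^l$ from $\overline\Omega$ into $C^k(\overline\Omega)$. It follows that $(Pe_x)(y)$ is $C^l$ on $\overline\Omega\times\overline\Omega$. By the second identity in (10), so is $K-G$. Since $l$ was arbitrary, $R=K-G$ is smooth.

Finally, $\bar\partial_xR=-\bar\partial_xG$ and $\partial_yR=-\partial_yG$ are flat, so $R\in\mathcal A$. If $p\notin\mathbf Z$, take $b=R$. If $p\in\mathbf Z$, replace $a$ by $a+R\psi^p$, which has the same values on $\Delta$. This proves Theorem 1. ∎

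## 6. Supplement: Sobolev norms

Let $m\ge0$ be an integer, and let $X$ be the space of holomorphic $f$ with $\partial^\beta f\in L^2(\mu)$ for $|\beta|\le m$. Take finitely many operators $D_i=\sum_{|\beta|\le m}c_{i\beta}\partial^\beta$ with smooth coefficients, one of them the identity. Put
$$(f,h)=\sum_i\langle D_if,D_ih\rangle,\qquad \sigma=\sum_i\Big|\sum_{|\beta|=m}c_{i\beta}(\partial\rho)^\beta\Big|^2,\qquad p'=p-2m .$$

**Theorem 2.** *Suppose that $X$ is complete for $(\cdot,\cdot)$ and that $\sigma>0$ on $\partial\Omega$. Then there are $a,b\in\mathcal A$ such that the reproducing kernel of $X$ is*
$$\begin{cases}a\psi^{-p'}+b,&p'\notin\mathbf Z,\\ a\psi^{-p'}+b\log\psi,&p'\in\mathbf Z_{>0},\\ a\psi^{-p'}\log\psi+b,&p'\in\mathbf Z_{\le0},\end{cases}
\qquad\text{with}\qquad a|_\Delta=\frac{\Gamma(p')\,J[\rho]}{\pi^n\,\Gamma(\alpha+1)\,e^g\,\sigma}.$$
*Here $\Gamma(-k)$ is to be read as $(-1)^{k+1}/k!$.*

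*Proof.* Choose a smooth $(0,1)$ field $W$ with $W\rho=1$ near $\partial\Omega$. The fields $Z_j=\partial_j-(\partial_j\rho)W$ are tangent and agree with $\partial_j$ on holomorphic functions. Put $Z_j'=-Z_j-\delta Z_j$. For $f\in X$ and smooth holomorphic $h$, repeated use of (4) gives
$$(f,h)=\int f\,L\bar h\,d\mu,\qquad L=\sum_{i,\beta}(Z')^\beta\circ c_{i\beta}\overline{D_i}.$$

Call a finite sum $\sum_{j\ge0}v_j\Psi_{t-j}$ with $v_j\in\mathcal H$ a *sum of order $t$*, with leading coefficient $v_0$. On $\Delta$ we have $-Z_j\psi=\partial_j\rho$ and $\bar\partial_j\psi=\bar\partial_j\rho$. So, for $a\in\mathcal A$, (2) shows that $L(a\Psi_{t-2m})$ is a sum of order $t$ whose leading coefficient equals $\sigma a$ on $\Delta$.

Given any sum of order $t$, choose $a\in\mathcal A$ with $\sigma a=v_0$ on $\Delta$, and subtract $L(a\Psi_{t-2m})$. By Lemma 2, the difference is equivalent to a sum of order $t-1$. Starting from $u_0\Psi_p$, we obtain
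$$u_0\Psi_p\equiv L\sum_{k<N}a_k\Psi_{p'-k}+(\text{a sum of order }p-N),\qquad a_0|_\Delta=u_0/\sigma .$$

Sum $\sum a_k\Psi_{p'-k}$ to a kernel $G$ as in Step 1. When $p'\in\mathbf Z_{\le0}$, only logarithmic terms occur, and $G=a\psi^{-p'}\log\psi$. Define $h_x$ as in Step 2. Lemma 1 then gives, for any $r$,
$$f(x)=(f,h_x)+\langle f,e_x\rangle\qquad(f\in X),$$
with $e_x(y)$ of class $C^r$.

Let $P:L^2(\mu)\to X$ be the adjoint of the inclusion, so that $(P\varphi,f)=\langle\varphi,f\rangle$. Both identities (10) hold with $K$ the kernel of $X$, and Step 3 applies unchanged. The remainder $R\in\mathcal A$ is absorbed into $a$ if $p'\in\mathbf Z_{>0}$, and is taken as $b$ otherwise. ∎

To recover the cases in [E], let $s\in\mathbf R$, $m>s-\frac12$, $\alpha=2m-2s$ and $g=0$, so that $p'=n+1-2s$. By the results of Beatrous and Ligocka recalled in the introduction of [E], $X=W^s_{\rm hol}(\Omega)$, and the norms (15) and (16) there are equivalent to the Sobolev norm. Theorem 2 applies to both.

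In the normalizations of [E, Theorems 8 and 9], $\sigma=|\partial\rho|^{2m}$ and $\sigma=|\partial\rho|^{4m}$ respectively, which gives the boundary values stated there. The hypothesis $m>2s-1$ of those theorems is not needed.
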